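\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\newcommand{\APUD}{\mathrm{APUD}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Short Hardness Proofs for\\ Axes-Parallel Unit Disk Graph Recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\c{C}a\u{g}{\i}r{\i}c{\i} proved that it is NP-hard to decide whether a graph can be realized by unit disks centered on given horizontal and vertical lines.
We give a half-page proof by counting: every claw of the graph needs a crossing of two lines, and claws that do not touch cannot share one.
This encodes bin packing with a forest and a single vertical line.
A second, independent proof covers connected graphs.
It shows that the problem is NP-hard even when the graph is a tree and the lines are parallel and equally spaced.
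\end{abstract}

\section{Introduction}

A unit disk graph records which pairs of identical wireless sensors can communicate.
If the sensors must be mounted along corridors, then the disk centers are confined to given lines.
\c{C}a\u{g}{\i}r{\i}c{\i} \cite{CSR,Thesis} introduced the corresponding recognition problem, called $\APUD(k,m)$ recognition when there are $k$ horizontal and $m$ vertical lines.
Its NP-hardness is the result that his thesis designates as its main theorem \cite[Theorem~6.1]{Thesis}, and it is the subject of this paper.

\subsection{Summary of the results}

The original proof forces a skeleton of paths, diamonds and 4-cycles into an almost unique position.
This takes seven lemmas, among them estimates for the positions of 4-cycles, and a line spacing $2+\varepsilon$ that depends on the formula.
We give two shorter proofs, neither of which uses the other.

\begin{itemize}
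\item In Section~\ref{sec:packing}, we prove the theorem without any rigid skeleton.
The geometry consists of one short lemma, and one vertical line suffices.
\item The graph built in Section~\ref{sec:packing} is disconnected, whereas \cite{Thesis} has a standing convention that graphs are connected.
In Section~\ref{sec:trees}, we prove the theorem under this convention as well, again with one geometric lemma.
The same proof gives the NP-hardness for parallel lines, which is a separate theorem in \cite[Section~6.4]{Thesis}.
\end{itemize}

\subsection{Related work}

Without constraints on the centers, recognizing unit disk graphs is NP-hard by a theorem of Breu and Kirkpatrick \cite{BK}.
On one line we obtain the unit interval graphs, which Roberts \cite{Roberts} characterized as the claw-free interval graphs.
A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and \c{C}a\u{g}{\i}r{\i}c{\i} \cite{AC} gave a polynomial-time algorithm for two perpendicular lines.

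Packing the components of a graph into bins is a known source of hardness.
Klav\'{\i}k et al.\ \cite{Klavik} used it for unit interval representations with prescribed bounds.
The use of stars to force a crossing, and the comparison of distances in our Lemma~\ref{lem:claws}, both appear in \cite[Section~6.3]{Thesis}.
What we add is that crossings can be counted as a limited resource.

Our second proof, like the original one, is a \emph{logic engine}.
This scheme is due to Bhatt and Cosmadakis \cite{BC}, who built it from trees in the integer grid, and it was developed by Eades and Whitesides \cite{EW}.
Cleve \cite{Cleve} applied it to weak unit disk contact representations of trees.
The poles, flags and walls in Section~\ref{sec:trees} are taken from this line of work.
Our contribution there is the choice of lines, which makes a tree behave almost as it does in the grid.

\section{Preliminaries}

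As in \cite{Thesis}, disks are closed and have radius $1$.
A \emph{realization} of a graph on a set of lines maps each vertex to a point of one of the lines, so that two distinct vertices are adjacent if and only if their points are at distance at most $2$.
We identify the vertices with their points.
In \emph{$\APUD(k,m)$ recognition}, we are given a graph, $k$ horizontal lines and $m$ vertical lines with rational coordinates, and we ask whether a realization exists.
The numbers $k$ and $m$ are part of the input.
A \emph{claw} is an induced $K_{1,3}$.

The only results we use without proof are that the following two problems are NP-complete.

\begin{itemize}
\item \emph{Monotone NAE3SAT} \cite{Schaefer}.
Given Boolean variables and clauses, each a set of three variables, is there an assignment under which every clause has a true and a false variable?
\item \emph{Unary Bin Packing} \cite{GJ}.
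Given positive integers $b$, $B$ and $a_1,\dots,a_n\le B$, all written in unary, can the $a_i$ be distributed into $b$ bins so that each bin has sum at most $B$?
\end{itemize}

\section{APUD(k,m) recognition is NP-hard}\label{sec:packing}

\begin{thm}[{\cite[Theorem~6.1]{Thesis}}]\label{thm:main}
From an instance $\Phi$ of Monotone NAE3SAT, one can compute in polynomial time an instance of $\APUD(k,m)$ recognition that has the same answer as $\Phi$.
\end{thm}

We first show that claws which do not touch need lines of their own.

\begin{lem}\label{lem:claws}
Let $G$ be realized on the $y$-axis and a set of horizontal lines that are pairwise more than $2$ apart.
Consider a family of disjoint claws of $G$ with no edges between them.
Then each claw can be assigned one of the horizontal lines, containing one of its vertices, so that no line is assigned twice.
\end{lem}

\begin{proof}
A claw cannot lie on a single line, since two of its leaves would be on the same side of its center, and hence adjacent.
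Moreover, no edge joins two different horizontal lines.
As a claw is connected, it therefore has an edge with exactly one end on the $y$-axis.
Choose such an edge, and assign to the claw the horizontal line through the other end.

Suppose that two claws are assigned the line $y=h$.
Let the chosen edge of the first join $(p,h)$ to $(0,h+q)$, and let that of the second join $(p',h)$ to $(0,h+q')$.
By symmetry, assume that $|p|\le|p'|$. Then
\[
p^2+q'^2\;\le\;p'^2+q'^2\;\le\;4 .
\]
So the vertex $(p,h)$ of the first claw is adjacent to the vertex $(0,h+q')$ of the second, a contradiction.
\end{proof}

The \emph{comb} $T_a$ is a path $u_1u_2\dots u_{4a-1}$ with one leaf attached to each of $u_2,u_6,\dots,u_{4a-2}$.
Deleting $u_4,u_8,\dots,u_{4a-4}$ leaves $a$ disjoint claws with no edges between them (see Figure~\ref{fig:comb}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (1,0)--(11,0);
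\foreach \i in {2,6,10} {\draw (\i,0)--(\i,1); \fill (\i,1) circle (3pt);}
\foreach \i in {1,...,11} {\fill (\i,0) circle (3pt); \node at (\i,-0.5) {$u_{\i}$};}
\foreach \i in {4,8} {\filldraw[fill=white] (\i,0) circle (3pt);}
\end{tikzpicture}
\caption{The comb $T_3$. The black vertices form three claws.}
\label{fig:comb}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since Unary Bin Packing is NP-complete, we can first convert $\Phi$ into an equivalent instance $(b,B,a_1,\dots,a_n)$ of that problem.
Let $G$ be the disjoint union of $T_{a_1},\dots,T_{a_n}$.
Take the $y$-axis and, for each bin $s=1,\dots,b$, a \emph{bundle} of $B$ horizontal lines
\[
y=20Bs+6t,\qquad t=1,\dots,B .
\]
The construction takes polynomial time.

Suppose that $G$ has a realization.
By Lemma~\ref{lem:claws}, each comb $T_{a_i}$ is assigned $a_i$ horizontal lines that it meets, and no line is assigned twice.
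A comb has fewer than $5B$ vertices, so any two of them are less than $10B$ apart.
Lines of different bundles are more than $14B$ apart.
Hence all lines of $T_{a_i}$ belong to one bundle, and we put $a_i$ into the corresponding bin.
Every bin has sum at most $B$, because its bundle has $B$ lines.

Conversely, suppose that a packing exists.
Realize a copy of $T_B$ on each bundle $s$ by placing
\[
u_j \text{ at } \bigl(0,\;20Bs+\tfrac32(j+2)\bigr),
\qquad
\text{the leaf of } u_{4t-2} \text{ at } \bigl(\tfrac32,\;20Bs+6t\bigr).
\]
Adjacent vertices are at distance $\frac32$, and all other pairs are at distance at least $\frac32\sqrt2>2$.
For $a<B$, deleting $u_{4a}$ splits $T_B$ into $T_a$ and $T_{B-a}$.
Repeating this step shows that the combs of the items in one bin form an induced subgraph of $T_B$.
So we obtain a realization of $G$ by deleting vertices.
\end{proof}

\section{APUD(k,0) recognition is NP-hard for trees}\label{sec:trees}

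We now prove Theorem~\ref{thm:main} for connected graphs, in the following stronger form.

\begin{thm}\label{thm:trees}
The instance in Theorem~\ref{thm:main} can be chosen to consist of a tree of maximum degree $4$ and equally spaced horizontal lines.
\end{thm}

For an integer $j$, we call the line $y=2j$ \emph{row $j$}.

\begin{lem}\label{lem:rows}
If a tree with at least three vertices is realized on the rows, then the following hold.
\begin{enumerate}[(i)]
\item Every edge is horizontal, or vertical of length $2$.
Every vertex has at most one neighbor in each of the four directions.
\item If $v$ has degree $4$ and the edge $vw$ is horizontal, then all edges at $w$ are horizontal.
In particular, $w$ has degree at most $2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) No two vertices coincide, since they would form a triangle with a third vertex adjacent to one of them.
Points of different rows are within distance $2$ only if one is exactly $2$ above the other.
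Two neighbors in the same direction would be adjacent, again giving a triangle.

(ii) By (i), $v$ has a neighbor in every direction.
Suppose that $w$ has a neighbor $w'$ above it, and let $v'$ be the neighbor above $v$.
Then $|v'w'|=|vw|\le2$, so $vww'v'$ is a cycle, a contradiction.
The same argument excludes a neighbor below $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $\Phi$ have variables $X_1,\dots,X_n$ and clauses $C_1,\dots,C_r$.
The lines are the rows $j$ with $|j|\le r+1$.

For $i=0,\dots,n+1$, take a path $v_{i,-r-1}\dots v_{i,r+1}$, called \emph{pole $i$}.
Poles $0$ and $n+1$ are the \emph{walls}, and the others are \emph{variable poles}.
Give every pole vertex two new neighbors, its \emph{arms}.
Denote the arms of $v_{i,0}$ by $w_i^-$ and $w_i^+$, and add the edges $w_i^+w_{i+1}^-$ for $0\le i\le n$.
A \emph{flag} of a pole vertex is a new leaf attached to one of its arms.
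For $j=1,\dots,r$, add flags as follows.
\begin{itemize}
\item On a wall, $v_{i,j}$ and $v_{i,-j}$ each get two flags, one on each arm.
\item On a variable pole, $v_{i,-j}$ gets one flag, and $v_{i,j}$ gets one flag unless $X_i\in C_j$.
\end{itemize}
The result is a tree $T$ of maximum degree $4$ with $O(nr)$ vertices.

\medskip\noindent\emph{From a realization to an assignment.}
Each pole edge joins a vertex of degree $4$ to a vertex of degree at least $3$, so it is vertical by Lemma~\ref{lem:rows}(ii).
For $|j|\le r$, part (i) now puts one arm of $v_{i,j}$ to its left and the other to its right.
By (ii), all edges at these arms are horizontal.
Thus each flag lies in the row of its pole vertex, and the path from $v_{0,0}$ to $v_{n+1,0}$ lies in a single row.
By (i), no path reverses its direction at a vertex.
After a translation and possibly a reflection, we therefore have
\[
v_{i,j}=(x_i,\,2\sigma_i j),\qquad \sigma_i\in\{1,-1\},\qquad 0<x_{i+1}-x_i\le6 .
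\]
Set $X_i$ to true if and only if $\sigma_i=1$.

Fix one of the rows $\pm1,\dots,\pm r$.
Its $n+2$ pole vertices bound $n+1$ \emph{gaps}.
The pole vertices and flags of this row are pairwise non-adjacent, so they are pairwise more than $2$ apart.
This has two consequences.
A gap has length at most $6$, so it holds at most one flag.
A flag is within distance $4$ of its own pole vertex, so it cannot lie beyond the next pole.
Hence each wall puts one flag into a gap, and so does each variable pole that has a flag in this row.
There are only $n+1$ gaps, so some variable pole has no flag in this row.

For row $j>0$, this gives a variable $X_i\in C_j$ with $\sigma_i=1$.
For row $-j$, it gives a variable $X_i\in C_j$ with $\sigma_i=-1$.
So every clause has a true and a false variable.

\medskip\noindent\emph{From an assignment to a realization.}
Given a satisfying assignment, let $\sigma_i=1$ for the walls and the true variables, and $\sigma_i=-1$ for the false variables.
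Place $v_{i,j}$ at $(6i,2\sigma_i j)$ and $w_i^\pm$ at $(6i\pm2,0)$.
Row $0$ then induces the required path.

In row $j\ne0$, let $d=1.1$ if $j$ is odd and $d=1.2$ if $j$ is even.
Place the arms of pole $i$ at $x=6i\pm d$, and each flag at $x=6i\pm2d$, on the side of its arm.
If $|j|\le r$, then the assignment provides a variable pole with no flag in this row.
We choose the sides so that the flags of all other variable poles point towards it.
Each gap then holds at most one flag, so vertices belonging to different poles are at least $6-3d>2$ apart.
The vertices belonging to one pole follow each other at distance $d\in(1,2)$, so they induce the required path.

Finally, vertices in different rows are adjacent exactly when the rows are consecutive and the $x$-coordinates agree.
Modulo $6$, the pole vertices have $x$-coordinate $0$.
The other vertices have $x$-coordinate $\pm2$ in row $0$, $\pm1.1$ or $\pm2.2$ in odd rows, and $\pm1.2$ or $\pm2.4$ in the remaining rows.
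So the edges between rows are exactly the pole edges, and we have realized $T$.
\end{proof}

\begin{rem}
One may also insist on both a tree and a vertical line.
Add the $y$-axis and chain $2r+5$ copies of $T$, joining $w_{n+1}^+$ of each copy to $w_0^-$ of the next through a new vertex.
If $\Phi$ is satisfiable, place copies of the realization above side by side, with neighboring walls $8$ apart.
Conversely, consider any realization of the chain.
Each copy contains a claw, so it does not lie entirely on the $y$-axis.
A copy that leaves the given rows therefore has a vertex on the $y$-axis with $|y|\le 2r+4$.
Vertices of different copies are more than $2$ apart, so at most $2r+4$ copies do this.
Some copy thus lies on the rows, and $\Phi$ is satisfiable.
\end{rem}

\section{Concluding remarks}

The two proofs locate the difficulty in different places.
In the first, the components of a forest compete for crossings, and no two disks need to be tangent.
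In the second, tangency between consecutive rows keeps a tree straight.
Neither proof addresses membership in NP.
Both use an unbounded number of lines, and we do not know whether $\APUD(k,m)$ recognition takes polynomial time for every fixed $k$ and $m$.

\begin{thebibliography}{KKO{\textsuperscript{+}}17}

\bibitem[A\c{C}22]{AC}
D.~A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and O.~\c{C}a\u{g}{\i}r{\i}c{\i}.
APUD(1,1) recognition in polynomial time.
arXiv:2210.04090, 2022.

\bibitem[BC87]{BC}
S.~N. Bhatt and S.~S. Cosmadakis.
The complexity of minimizing wire lengths in VLSI layouts.
\emph{Information Processing Letters}, 25(4):263--267, 1987.

\bibitem[BK98]{BK}
H.~Breu and D.~G. Kirkpatrick.
Unit disk graph recognition is NP-hard.
\emph{Computational Geometry}, 9:3--24, 1998.

\bibitem[\c{C}a\u{g}20]{CSR}
O.~\c{C}a\u{g}{\i}r{\i}c{\i}.
On embeddability of unit disk graphs onto straight lines.
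In \emph{Computer Science in Russia (CSR)}, 2020. arXiv:1811.09881.

\bibitem[\c{C}a\u{g}21]{Thesis}
O.~\c{C}a\u{g}{\i}r{\i}c{\i}.
\emph{Computational Aspects of Problems on Visibility and Disk Graph Representations}.
PhD thesis, Masaryk University, 2021. arXiv:2111.00609.

\bibitem[Cle20]{Cleve}
J.~Cleve.
Weak unit disk contact representations for graphs without embedding.
arXiv:2010.01886, 2020.

\bibitem[EW96]{EW}
P.~Eades and S.~Whitesides.
The logic engine and the realization problem for nearest neighbor graphs.
\emph{Theoretical Computer Science}, 169:23--37, 1996.

\bibitem[GJ79]{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
W.~H. Freeman, 1979. Problems SR1 and SP15.

\bibitem[KKO{\textsuperscript{+}}17]{Klavik}
P.~Klav\'{\i}k, J.~Kratochv\'{\i}l, Y.~Otachi, I.~Rutter, T.~Saitoh, M.~Saumell, and T.~Vysko\v{c}il.
Extending partial representations of proper and unit interval graphs.
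\emph{Algorithmica}, 77, 2017. arXiv:1207.6960.

\bibitem[Rob69]{Roberts}
F.~S. Roberts.
Indifference graphs.
In \emph{Proof Techniques in Graph Theory}, pages 139--146. Academic Press, 1969.

\bibitem[Sch78]{Schaefer}
T.~J. Schaefer.
The complexity of satisfiability problems.
In \emph{Symposium on Theory of Computing (STOC)}, pages 216--226, 1978.

\end{thebibliography}
\end{document}
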